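\documentclass[11pt,letterpaper,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Wc}{\mathcal W_{0,\Id}}
\newcommand{\Pn}{\mathcal P_{0,\Id}(\R^d)}
\newcommand{\Pp}{\mathcal P_{2,+}(\R^d)}
\newcommand{\Acov}{\mathcal A_{\mathrm{cov}}}
\newcommand{\GL}{\mathrm{GL}_+(d)}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\,\mathrm d}
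\newcommand{\ddt}{\tfrac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cv}{C}
\DeclareMathOperator{\mean}{M}
\allowdisplaybreaks

\title[Geodesics in covariance-modulated optimal transport]{The structure of geodesics\\ in covariance-modulated optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the geodesics of the covariance-constrained and covariance-modulated transport distances of Burger, Erbar, Hoffmann, Matthes and Schlichting, without smallness or symmetry assumptions. Every constrained geodesic is a Wasserstein displacement interpolation, seen in a moving linear frame and run with a matrix-valued clock. In particular, if one marginal is absolutely continuous, then the geodesic is unique and is induced by a Brenier map composed with linear maps. The Lagrange multiplier of the constraint is analytic in time, the Hamilton--Jacobi dual problem is attained, and internal energies satisfy a sharp convexity inequality. For the modulated distance, geodesics exist between all non-degenerate measures. In every dimension $d\ge2$ they may fail to be unique, even between arbitrarily close Gaussian mixtures.
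\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This work deals with two dynamical transport problems on $\R^d$. The first defines the \emph{covariance-modulated distance}
\begin{equation}\label{eq:W}
\cW(\mu_0,\mu_1)^2:=\inf\Big\{\int_0^1\!\!\int\frac12\ip{V_t}{\Cv(\mu_t)^{-1}V_t}\dd\mu_t\dd t\ :\ \partial_t\mu_t+\nabla\cdot(\mu_tV_t)=0\Big\},
\end{equation}
where $\Cv(\mu)$ is the covariance matrix of $\mu$, and $(\mu_t)$ ranges over weakly continuous curves of probability measures with finite second moment from $\mu_0$ to $\mu_1$. The second defines the \emph{covariance-constrained distance} $\Wc$. It is the same infimum, restricted to curves that have mean $0$ and covariance $\Id$ at all times. Minimizers of either problem are called \emph{geodesics}.

Burger, Erbar, Hoffmann, Matthes and Schlichting \cite{BEHMS} showed that \eqref{eq:W} splits into the constrained problem, which governs the shape, and a finite-dimensional problem for the moments. They constructed geodesics under a smallness condition, and for the constrained problem also between absolutely continuous marginals invariant under all coordinate reflections \cite[Theorems 1.12 and 1.14]{BEHMS}. In the symmetric case they found the particle trajectories of a geodesic and a formula for the distance \cite[Theorem 3.2]{BEHMS}. The corresponding description without symmetry was left open \cite[Remark 3.4]{BEHMS}. Chaintron and Lacker \cite{CL} have since proved that constrained geodesics always exist, by arguments that do not describe them.

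Our main result describes all constrained geodesics between arbitrary marginals. The particles move in a common, uniformly rotating harmonic potential, and a time-dependent linear change of variables turns the problem into quadratic optimal transport. The difficulty is to exclude resonance, that is, trajectories which leave a common point and meet again by time $1$. Under reflection symmetry the frequencies are at most $\pi/2$, far from the resonant value $\pi$. Without symmetry they can come arbitrarily close to $\pi$ in high dimension (Example~\ref{ex:resonance}). We exclude resonance by comparison with the independent coupling of the marginals.

As consequences, we obtain a Brenier theorem for $\Wc$ and rigorous versions of two statements derived formally in \cite{BEHMS}: the geodesic equations and the convexity of general internal energies. We then turn to $\cW$, where existence and transport maps carry over but uniqueness does not.

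\subsubsection*{Connection to the literature}

The distance $\cW$ was introduced in \cite{GHLS} for the study of the ensemble Kalman sampler. When only the mean and the trace of the covariance are fixed, geodesics were computed by Carlen and Gangbo \cite{CG}: they are Wasserstein geodesics up to scalar changes of space and time. Theorem~\ref{thm:main} is a matrix version of that result.

For general linear constraints, \cite{CL} obtains existence and a duality formula by a Fenchel--Rockafellar argument, and convexity of entropies from invariance of the constraint under a gradient flow. That method is designed to avoid the structure of geodesics and the regularity of the multipliers, which are our subject here. The existence assertion in Theorem~\ref{thm:main}(2) is thus due to \cite{CL}. We include a different proof because it also gives compactness of minimizing sequences.

Several ingredients come from earlier work. Perturbing a measure on paths and normalizing it again is the device of \cite[Proposition 3.1]{BEHMS}, and the form of the multiplier in \eqref{eq:ode} was predicted in \cite[Remark 3.4]{BEHMS}. A normalized random vector is an orthonormal $d$-frame in $L^2$, and \eqref{eq:ode} is the geodesic equation of the Stiefel manifold \cite{EAS}. Minimizing geodesics of that manifold in infinite dimension are studied in \cite{HM}, and finite-dimensional analogues of \eqref{eq:comp} are found in \cite{MAM}. Our change of variables is the Riccati substitution of Legendre and Jacobi \cite{GF}. The convexity proof follows the Jacobian method of \cite{McCann,CMS}.

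\subsubsection*{Notation}

We write $\mean(\mu)$ for the mean of $\mu$. The set $\Pp$ consists of the probability measures with finite second moment and $\Cv(\mu)\succ0$, and $\Pn$ of those with $\mean(\mu)=0$ and $\Cv(\mu)=\Id$. We put $x\otimes y=xy^\T$, $x^{\otimes2}=x\otimes x$ and $|x|_C^2=\ip{x}{C^{-1}x}$. The symmetric matrices are denoted by $\mathbb S^d$, those with positive determinant by $\GL$, and the Hilbert--Schmidt norm by $\|\cdot\|_\HS$. The Wasserstein distance $W_2$ is taken with cost $|x-y|^2$. Finally, $\Gamma=H^1([0,1];\R^d)$ carries the norm $\|\gamma\|^2=|\gamma_0|^2+\int_0^1|\dot\gamma_t|^2\dd t$, and $\Gamma_0=\{\gamma\in\Gamma:\gamma_0=\gamma_1=0\}$.

\subsection{Results on covariance-constrained optimal transport}

\subsubsection{Random paths and first bounds}

A \emph{random path} is a $\Gamma$-valued random variable $X$, on any probability space, with $\E\|X\|^2<\infty$. It \emph{joins} $\law X_0$ to $\law X_1$. It is \emph{normalized} if $\law X_t\in\Pn$ for all $t$, and \emph{non-degenerate} if $C_t:=\Cv(\law X_t)\succ0$ for all $t$. Set
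\[
\cA(X):=\frac12\E\int_0^1|\dot X_t|^2\dd t,\qquad \Acov(X):=\frac12\E\int_0^1|\dot X_t|_{C_t}^2\dd t .
\]
By Lemma~\ref{lem:lagr}, $\Wc^2$ is the infimum of $\cA$ over normalized paths and $\cW^2$ is the infimum of $\Acov$ over non-degenerate paths. We call the minimizers \emph{optimal paths}. Geodesics are exactly their time marginals.

\begin{proposition}[Comparison with $W_2$]\label{prop:comp}
All $\mu_0,\mu_1\in\Pn$ satisfy
\begin{equation}\label{eq:comp}
\frac12W_2(\mu_0,\mu_1)^2\le\Wc(\mu_0,\mu_1)^2\le\frac{\pi^2}{8}\min\big\{W_2(\mu_0,\mu_1)^2,\,d\big\}.
\end{equation}
\end{proposition}

By Example~\ref{ex:resonance}, no smaller constant in front of $W_2^2$ on the right works in all dimensions.

\subsubsection{Representation and uniqueness of geodesics}

\begin{definition}[Gauge]
A \emph{gauge} is a smooth curve $G:[0,1]\to\GL$ such that
\[
S_t:=G_t^{-1}\dot G_t\in\mathbb S^d\quad\text{for all }t,\qquad\text{and}\qquad\int_0^1G_tG_t^\T\dd t=\Id .
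\]
Its \emph{clock} is $\tau_t:=\int_0^tG_sG_s^\T\dd s$, and its \emph{interpolation} from $x$ to $y$ is
\begin{equation}\label{eq:theta}
\theta_t^G(x,y):=G_t^{-1}\big[(\Id-\tau_t)G_0x+\tau_tG_1y\big].
\end{equation}
A pair of random vectors $(X_0,X_1)$ is \emph{$G$-optimal} if $(G_0X_0,G_1X_1)$ is a $W_2$-optimal coupling of its marginals.
\end{definition}

The clock increases strictly from $0$ to $\Id$. The constant gauge $G=\Id$ gives straight lines.

\begin{theorem}[Structure of shape geodesics]\label{thm:main}
Let $\mu_0,\mu_1\in\Pn$ be arbitrary.
\begin{enumerate}
\item The distance is the following maximum over gauges:
\begin{equation}\label{eq:max}
\Wc(\mu_0,\mu_1)^2=\frac12\max_G\Big\{W_2\big((G_0)_\#\mu_0,(G_1)_\#\mu_1\big)^2-\int_0^1\|G_t^{-1}\dot G_t\|_\HS^2\dd t\Big\}.
\end{equation}
\item Optimal paths exist. Let $G$ be any maximizer. A normalized path $X$ joining $\mu_0$ to $\mu_1$ is optimal if and only if $(X_0,X_1)$ is $G$-optimal and $X=\theta^G(X_0,X_1)$ almost surely.
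\item The matrix $\Lambda_t:=\E[\dot X_t^{\otimes2}]$ is the same for all optimal paths $X$. For some skew-symmetric matrix $K$,
\begin{equation}\label{eq:ode}
\ddot X_t+\Lambda_tX_t=0,\qquad\Lambda_t=e^{-tK}\Lambda_0e^{tK},\qquad\tr\Lambda_t=2\Wc(\mu_0,\mu_1)^2 .
\end{equation}
The maximizers in \eqref{eq:max} are exactly the gauges with $\dot S_t-S_t^2=\Lambda_t$.
\end{enumerate}
\end{theorem}

We have no closed formula for $(K,\Lambda_0)$ in terms of the marginals. Once these $d^2$ numbers are known, a Riccati equation gives $G$, and what remains is quadratic optimal transport.

\begin{theorem}[Uniqueness and transport map]\label{thm:brenier}
Let $\mu_0,\mu_1\in\Pn$ with $\mu_0$ absolutely continuous. Then there is exactly one $\Wc$-geodesic from $\mu_0$ to $\mu_1$. It is $\mu_t=(T_t)_\#\mu_0$ with
\begin{equation}\label{eq:Tt}
T_t(x)=G_t^{-1}\big[(\Id-\tau_t)G_0x+\tau_t\nabla\varphi(G_0x)\big],
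\end{equation}
where $G$ is a maximizer in \eqref{eq:max} and $\nabla\varphi$ is the Brenier map from $(G_0)_\#\mu_0$ to $(G_1)_\#\mu_1$. Moreover, $\mu_t$ is absolutely continuous for $t<1$.
\end{theorem}

The threshold $1/8$ in \cite[Proposition 3.1]{BEHMS} prevents minimizing sequences from losing second moment at infinity. This loss does not occur at any distance.

\begin{corollary}[Compactness and stability]\label{cor:compact}
Let $\mu_i^n,\mu_i\in\Pn$ with $\mu_i^n\to\mu_i$ weakly for $i=0,1$. Let $(\mu^n,V^n)$ be admissible for $\Wc(\mu_0^n,\mu_1^n)$, with action $\Wc(\mu_0^n,\mu_1^n)^2+o(1)$. Then $\sup_tW_2(\mu_t^n,\mu_t)\to0$ along a subsequence, where $(\mu_t)$ is a geodesic from $\mu_0$ to $\mu_1$.
\end{corollary}

\subsubsection{Duality and displacement convexity}

Let $\mathcal H(\mu_0,\mu_1)$ be the set of pairs $(\psi,\Lambda)$, with $\psi\in C^1((0,1)\times\R^d)$ and $\Lambda\in C([0,1];\mathbb S^d)$, such that
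\begin{equation}\label{eq:HJ}
\partial_t\psi+\tfrac12|\nabla\psi|^2+\tfrac12\ip{x}{\Lambda_tx}\le0
\end{equation}
and $\psi_i\in L^1(\mu_i)$ for $i=0,1$. Here $\psi_0,\psi_1$ are the pointwise limits as $t\to0,1$. They exist in $[-\infty,\infty]$, because $\psi_t(x)+\frac12\int_0^t\ip{x}{\Lambda_sx}\dd s$ is non-increasing in $t$.

\begin{theorem}[Dual attainment and geodesic equations]\label{thm:dual}
For all $\mu_0,\mu_1\in\Pn$,
\begin{equation}\label{eq:dual}
\Wc(\mu_0,\mu_1)^2=\max_{(\psi,\Lambda)\in\mathcal H(\mu_0,\mu_1)}\Big\{\int\psi_1\dd\mu_1-\int\psi_0\dd\mu_0+\frac12\int_0^1\tr\Lambda_t\dd t\Big\}.
\end{equation}
There is a maximizer for which $\Lambda$ is the matrix of Theorem~\ref{thm:main}, equality holds everywhere in \eqref{eq:HJ}, and $\nabla\psi_t$ is Lipschitz on $\R^d$, locally uniformly in $t\in(0,1)$. Every geodesic has velocity $\nabla\psi$ and satisfies $\Lambda_t=\int(\nabla\psi_t)^{\otimes2}\dd\mu_t$.
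\end{theorem}

This proves \cite[Formal Theorem 1.22]{BEHMS}, where the multiplier is our $\Lambda/2$.

Next, let $U\in C([0,\infty))\cap C^2((0,\infty))$ satisfy $U(0)=0$ and McCann's condition that $u(r):=r^dU(r^{-d})$ is convex and non-increasing. Put $\cU(\rho\dd x):=\int U(\rho)\dd x$. The pressure is $P(s):=sU'(s)-U(s)\ge0$, with $P(0):=0$.

\begin{theorem}[Sharp displacement convexity]\label{thm:convex}
Let $\mu_0\ne\mu_1$ in $\Pn$ be absolutely continuous. Let $X$ be an optimal path, $\mu_t=\rho_t\dd x$ the law of $X_t$, and $\kappa:=\sqrt{2/d}\;\Wc(\mu_0,\mu_1)\in(0,\pi/2]$. For each $t\in[0,1]$, almost surely,
\begin{equation}\label{eq:density}
\rho_t(X_t)^{-1/d}\ge\frac{\sin((1-t)\kappa)}{\sin\kappa}\rho_0(X_0)^{-1/d}+\frac{\sin(t\kappa)}{\sin\kappa}\rho_1(X_1)^{-1/d}.
\end{equation}
If $U(\rho_0)$ and $U(\rho_1)$ are integrable, then, in $[-\infty,\infty)$,
\begin{equation}\label{eq:convex}
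\cU(\mu_t)\le(1-t)\,\cU(\mu_0)+t\,\cU(\mu_1)-2\Wc(\mu_0,\mu_1)^2\int_0^1(s\wedge t-st)\int P(\rho_s)\dd x\dd s .
\end{equation}
\end{theorem}

Inequality \eqref{eq:convex} is the integrated form of \cite[Formal Theorem 5.5]{BEHMS}, with twice the constant stated there. The case $U(s)=s\log s$ was known from evolution variational inequalities \cite{BEHMS,CL}. Example~\ref{ex:sharp} shows that \eqref{eq:density} can be an equality and that the factor $2$ is optimal.

\subsection{Results on covariance-modulated optimal transport}

Given $\mu_0,\mu_1\in\Pp$, call a curve $(m,A)\in H^1([0,1];\R^d\times\GL)$ \emph{admissible} if $A_t^{-1}\dot A_t\in\mathbb S^d$ for a.e.\ $t$, $m_i=\mean(\mu_i)$ for $i=0,1$, $A_0=\Cv(\mu_0)^{1/2}$ and $A_1A_1^\T=\Cv(\mu_1)$. Let $\mu_i^A\in\Pn$ be the image of $\mu_i$ under $x\mapsto A_i^{-1}(x-m_i)$, and set
\[
I(m,A):=\frac12\int_0^1\big(|A_t^{-1}\dot m_t|^2+\|A_t^{-1}\dot A_t\|_\HS^2\big)\dd t .
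\]

\begin{theorem}[Modulated geodesics]\label{thm:mod}
Any $\mu_0,\mu_1\in\Pp$ are connected by a $\cW$-geodesic, and
\begin{equation}\label{eq:split}
\cW(\mu_0,\mu_1)^2=\min_{(m,A)\text{ admissible}}\big\{I(m,A)+\Wc(\mu_0^A,\mu_1^A)^2\big\}.
\end{equation}
The optimal paths are exactly $Y=m+AX$, where $(m,A)$ is a minimizer and $X$ is optimal for $\Wc(\mu_0^A,\mu_1^A)$. If $\mu_0$ is absolutely continuous, then a geodesic is determined by its means and covariances, and $Y_1=B\nabla\chi(Y_0)$ for some $B\in\GL$ and some convex function $\chi$.
\end{theorem}

With an infimum in place of the minimum, \eqref{eq:split} is the splitting theorem \cite[Theorem 1.7]{BEHMS}. For $d=1$, the value $A_1$ is prescribed and $I$ is the energy in the hyperbolic plane, so Theorem~\ref{thm:brenier} gives uniqueness for $\cW$ as well. This fails in every other dimension.

\begin{theorem}[Non-uniqueness]\label{thm:nonunique}
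Let $d\ge2$ and $\eps>0$. There are finite mixtures $\mu_0,\mu_1$ of non-degenerate Gaussians with $\cW(\mu_0,\mu_1)<\eps$ that are connected by at least two $\cW$-geodesics. Both measures can be chosen invariant under all coordinate reflections.
\end{theorem}

\section{Random paths}

\subsection{Lagrangian formulation and basic bounds}

\begin{lemma}\label{lem:lagr}
$\Wc(\mu_0,\mu_1)^2$ is the infimum of $\cA$ over normalized paths joining $\mu_0$ to $\mu_1$, and $\cW(\mu_0,\mu_1)^2$ is the infimum of $\Acov$ over non-degenerate ones. In both cases, $(\mu,V)$ is a geodesic if and only if $\mu_t=\law X_t$ and $\dot X_t=V_t(X_t)$ for an optimal path $X$.
\end{lemma}

\begin{proof}
Given $X$, the measures $\mu_t=\law X_t$ and the field $V_t(x)=\E[\dot X_t\,|\,X_t=x]$ solve the continuity equation. By Jensen's inequality their action is at most that of $X$, with equality exactly if $\dot X_t=V_t(X_t)$ almost everywhere.

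Conversely, let $(\mu,V)$ have finite action. By \cite[Lemma 2.2]{BEHMS}, there is $c>0$ with $c^{-1}\Cv(\mu_0)\preccurlyeq\Cv(\mu_t)\preccurlyeq c\Cv(\mu_0)$ for all $t$. Hence $\int_0^1\int|V_t|^2\dd\mu_t\dd t<\infty$. The superposition principle \cite[Theorem 8.2.1]{AGS} gives a random path with $\law X_t=\mu_t$ and $\dot X_t=V_t(X_t)$, which has the same action.
\end{proof}

Differentiating the constraints shows that every normalized path satisfies, for a.e.\ $t$,
\begin{equation}\label{eq:skew}
\E\dot X_t=0\qquad\text{and}\qquad\E[\dot X_t\otimes X_t]\ \text{ is skew-symmetric.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
The lower bound follows from $\E|X_1-X_0|^2\le2\cA(X)$. Let $(Y_0,Y_1)$ be a coupling of $\mu_0,\mu_1$ and put $Y_\pm=(Y_0\pm Y_1)/2$. Then $\E[Y_+^{\otimes2}+Y_-^{\otimes2}]=\Id$ and $\E[Y_+\otimes Y_-+Y_-\otimes Y_+]=0$. If $\sigma$ is an independent uniform sign, the path
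\[
X_t=Y_++(\cos\pi t+\sigma\sin\pi t)\,Y_-
\]
is therefore normalized. It joins $\mu_0$ to $\mu_1$, and $\cA(X)=\frac{\pi^2}8\E|Y_0-Y_1|^2$. If $Y_0,Y_1$ are independent, then $\cos(\pi t/2)Y_0+\sin(\pi t/2)Y_1$ is normalized and has action $\pi^2d/8$.
\end{proof}

By \eqref{eq:comp} and the triangle inequality, $\Wc$ is continuous with respect to $W_2$.

\subsection{Limits of normalized paths}

A weak limit of normalized paths may lose covariance. The loss can be restored by Gaussian noise, without exceeding the limiting action.

\begin{lemma}\label{lem:limit}
Let $X^n$ be normalized paths with $\cA(X^n)\to a<\infty$ and $\law X_i^n\to\mu_i\in\Pn$ weakly for $i=0,1$. Then a subsequence converges in law in $C([0,1];\R^d)$ to a random path $X$. There is a centered Gaussian random path $Z$, with values in $\Gamma_0$ and independent of $X$, such that $X+Z$ is normalized and $\cA(X+Z)\le a$. In particular, optimal paths for $\Wc$ exist.
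\end{lemma}

\begin{proof}
We have $\E\|X^n\|^2\to d+2a$, and closed balls of $\Gamma$ are compact in $C([0,1];\R^d)$. So a subsequence converges in law to some $X$, and $\E\|X\|^2<\infty$ by lower semicontinuity. Uniform integrability gives $\E X_t=0$.

The quadratic forms $q_n(h)=\E\ip{X^n}{h}_\Gamma^2$ are uniformly bounded on the separable space $\Gamma$. Along a further subsequence they converge pointwise to a quadratic form $q$, and $\tr q\le d+2a$ by Fatou's lemma. If $h$ is piecewise affine, then $\ip{\cdot}{h}_\Gamma$ is a linear combination of point evaluations, hence continuous for uniform convergence. Thus $\E\ip Xh_\Gamma^2\le q(h)$ for these $h$, and by density for all $h\in\Gamma$.

The difference $q(h)-\E\ip Xh_\Gamma^2$ is a non-negative form of finite trace. It is therefore the covariance of a centered Gaussian element $Z$ of $\Gamma$, which we take independent of $X$. Then
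\[
\E\ip{X+Z}{h}_\Gamma^2=q(h)\quad\text{for all }h\in\Gamma,\qquad\E\|X+Z\|^2\le d+2a .
\]
If $h$ represents $\gamma\mapsto\ip{v}{\gamma_t}$ with $v\in\R^d$, then $q(h)=|v|^2$. So $X+Z$ is normalized and $\cA(X+Z)\le a$. Finally, $X_i$ has law $\mu_i$, whose covariance is already $\Id$. Hence $Z_0=Z_1=0$.
\end{proof}

\section{Structure of shape geodesics}

\textbf{Strategy.} For $\Lambda\in L^1([0,1];\mathbb S^d)$ consider the bounded bilinear form on $\Gamma$
\[
Q_\Lambda(\gamma,h):=\int_0^1\big(\ip{\dot\gamma_t}{\dot h_t}-\ip{\gamma_t}{\Lambda_th_t}\big)\dd t,\qquad Q_\Lambda(\gamma):=Q_\Lambda(\gamma,\gamma).
\]
We first show that each gauge gives a lower bound for the action. Next we prove that an optimal path minimizes $\E Q_\Lambda$, for its own matrix $\Lambda$, among all paths with the given marginals, normalized or not. Testing this with an independent coupling excludes resonance. This lets us solve the Riccati equation on all of $[0,1]$, and the resulting gauge attains the bound.

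\subsection{Lower bounds from gauges}

\begin{lemma}\label{lem:gauge}
Let $G$ be a gauge and $\Lambda^G:=\dot S-S^2$. Every $\gamma\in\Gamma$ satisfies
\begin{equation}\label{eq:id}
Q_{\Lambda^G}(\gamma)=|G_1\gamma_1-G_0\gamma_0|^2-\ip{\gamma_1}{S_1\gamma_1}+\ip{\gamma_0}{S_0\gamma_0}+\mathcal R(\gamma),
\end{equation}
where $\mathcal R(\gamma)\ge0$ vanishes if and only if $\gamma=\theta^G(\gamma_0,\gamma_1)$. The curves $\theta^G(x,y)$ solve $\ddot\gamma+\Lambda^G\gamma=0$.
\end{lemma}

\begin{proof}
Put $\delta=G_1\gamma_1-G_0\gamma_0$ and $\mathcal R(\gamma)=\int_0^1|\dot\gamma+S\gamma-G^\T\delta|^2\dd t$. Since $G(\dot\gamma+S\gamma)=\ddt(G\gamma)$ and $\tau_1=\Id$, expanding the square gives
\[
\mathcal R(\gamma)=\int_0^1|\dot\gamma+S\gamma|^2\dd t-|\delta|^2 .
\]
By symmetry of $S$, we have $|\dot\gamma+S\gamma|^2=|\dot\gamma|^2-\ip{\gamma}{\Lambda^G\gamma}+\ddt\ip{\gamma}{S\gamma}$. This proves \eqref{eq:id}. The remainder vanishes exactly if $\ddt(G\gamma)=\dot\tau\delta$, which is \eqref{eq:theta}. Hence $\theta^G(x,y)$ minimizes $Q_{\Lambda^G}$ among curves from $x$ to $y$, and solves the Euler--Lagrange equation.
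\end{proof}

Let $Y$ be any random path joining $\mu_0,\mu_1\in\Pn$. Take expectations in \eqref{eq:id} and use $\tr S_1-\tr S_0=\int_0^1(\tr\Lambda^G+\|S\|_\HS^2)\dd t$. This gives
\begin{equation}\label{eq:id2}
\E Q_{\Lambda^G}(Y)+\int_0^1\tr\Lambda_t^G\dd t=\E|G_1Y_1-G_0Y_0|^2-\int_0^1\|S_t\|_\HS^2\dd t+\E\mathcal R(Y).
\end{equation}
If $Y$ is normalized, the left-hand side equals $2\cA(Y)$. Writing $\Phi(G)$ for the expression in braces in \eqref{eq:max}, we obtain the following.

\begin{corollary}\label{cor:lower}
For every gauge $G$ and every normalized path $Y$ joining $\mu_0$ to $\mu_1$, we have $2\cA(Y)\ge\Phi(G)$. Equality holds if and only if $(Y_0,Y_1)$ is $G$-optimal and $Y=\theta^G(Y_0,Y_1)$ almost surely. In that case $Y$ is optimal.
\end{corollary}

\subsection{The Lagrange multiplier}

\begin{proposition}\label{prop:mult}
Let $X$ be optimal for $\Wc(\mu_0,\mu_1)$ and $\Lambda_t:=\E[\dot X_t^{\otimes2}]$. Then
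\begin{equation}\label{eq:global}
\E Q_\Lambda(Y)\ge0=\E Q_\Lambda(X)\qquad\text{for every random path $Y$ joining $\mu_0$ to $\mu_1$.}
\end{equation}
Moreover, \eqref{eq:ode} holds, and there is a gauge $G$ with $\Lambda^G=\Lambda$.
\end{proposition}

\begin{proof}
At first we only know $\Lambda\in L^1$. Write $Q=Q_\Lambda$. Since $X$ is normalized, $\E Q(X)=2\cA(X)-\int_0^1\tr\Lambda\dd t=0$.

\smallskip\noindent\textbf{Step 1: proof of \eqref{eq:global}.}
Put $m_t=\E Y_t$ and $F_t=\E[Y_t^{\otimes2}]-\Id$. Both belong to $H^1$ and vanish at $t=0,1$. Let $X^\eps$ have law $(1-\eps)\law X+\eps\law Y$. Its mean is $\eps m$ and its covariance is $C^\eps=\Id+\eps F-\eps^2m^{\otimes2}$. For small $\eps>0$, the binomial series in the Banach algebra $H^1([0,1];\R^{d\times d})$ gives
\[
N^\eps:=(C^\eps)^{-1/2}=\Id-\tfrac\eps2F+O(\eps^2).
\]
The path $N^\eps(X^\eps-\eps m)$ is normalized, and it joins $\mu_0$ to $\mu_1$ because $N_0^\eps=N_1^\eps=\Id$. By optimality of $X$,
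\begin{align*}
\cA(X)&\le(1-\eps)\cA\big(N^\eps(X-\eps m)\big)+\eps\cA\big(N^\eps(Y-\eps m)\big)\\
&=\cA(X)+\eps\Big(\cA(Y)-\cA(X)-\int_0^1\E\ip{\dot X}{\tfrac12F\dot X+\tfrac12\dot FX+\dot m}\dd t\Big)+O(\eps^2).
\end{align*}
The terms containing $\dot F$ and $\dot m$ vanish by \eqref{eq:skew}, as $\dot F$ is symmetric. Letting $\eps\downarrow0$, we find
\[
0\le2\cA(Y)-\int_0^1\tr\big[(\Id+F_t)\Lambda_t\big]\dd t=\E Q(Y).
\]

\smallskip\noindent\textbf{Step 2: proof of \eqref{eq:ode}.}
Apply \eqref{eq:global} to $Y=X+s\xi h$, where $s\in\R$, $h\in\Gamma_0$ and $\xi$ is a bounded scalar random variable. This gives $2s\,\E[\xi Q(X,h)]+s^2Q(h)\,\E\xi^2\ge0$. Hence $Q(X,h)=0$ almost surely, and
\begin{equation}\label{eq:psd}
Q(h)\ge0\qquad\text{for all }h\in\Gamma_0 .
\end{equation}
Using a countable dense set of $h$, we see that almost surely $\ddot X=-\Lambda X$ in the weak sense. So $\dot X$ is continuous, with $\sup_t|\dot X_t|\le c\|X\|$ for a deterministic constant $c$. By dominated convergence $\Lambda$ is continuous. Then $X$ is $C^2$ with $\sup_t|\ddot X_t|\le c'\|X\|$, and we may differentiate under the expectation.

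The skew-symmetric matrix $K_t=\E[\dot X_t\otimes X_t]$ satisfies $\dot K=-\Lambda+\Lambda=0$. Further,
\[
\dot\Lambda=\E[\ddot X\otimes\dot X+\dot X\otimes\ddot X]=-\Lambda K^\T-K\Lambda=\Lambda K-K\Lambda .
\]
Thus $\Lambda_t=e^{-tK}\Lambda_0e^{tK}$. Its trace is constant, and so equals $2\cA(X)$.

\smallskip\noindent\textbf{Step 3: absence of resonance.}
Let $h\in\Gamma_0$ solve $\ddot h+\Lambda h=0$. We claim that $h=0$. Integration by parts gives $Q(\gamma,h)=\ip{\gamma_1}{\dot h_1}-\ip{\gamma_0}{\dot h_0}$ for all $\gamma\in\Gamma$, and in particular $Q(h)=0$. Take \emph{independent} vectors $Y_0,Y_1$ with laws $\mu_0,\mu_1$, and put $Y_t=(1-t)Y_0+tY_1$ and $\xi=Q(Y,h)$. Then
\[
\E\xi^2=|\dot h_0|^2+|\dot h_1|^2 .
\]
For every $s>0$, the random path $Y-s\xi h$ joins $\mu_0$ to $\mu_1$. By \eqref{eq:global},
\[
0\le\E Q(Y-s\xi h)=\E Q(Y)-2s\,\E\xi^2 .
\]
Letting $s\to\infty$ gives $\dot h_0=0$. Since also $h_0=0$, we conclude that $h=0$.

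\smallskip\noindent\textbf{Step 4: construction of the gauge.}
The solutions of $\ddot\gamma+\Lambda\gamma=0$ form a space of dimension $2d$. By Step 3, $\gamma\mapsto(\gamma_0,\gamma_1)$ is an isomorphism from this space onto $\R^{2d}$. Let $h\in\Gamma$ with $h_1=0$, and let $\bar h$ be the solution with the same endpoints. Then $Q(\bar h,h-\bar h)=0$, and $\bar h$ depends linearly on $h_0$. By \eqref{eq:psd}, there is a constant $c_0$ independent of $h$ such that
\begin{equation}\label{eq:c0}
Q(h)\ge Q(\bar h)\ge-c_0|h_0|^2 .
\end{equation}
Let $J$ be the matrix solution of $\ddot J+\Lambda J=0$ with $J_0=\Id$ and $\dot J_0=(c_0+1)\Id$. Suppose that $J_sv=0$ for some $s\in(0,1]$ and $v\in\R^d$. Define $h_t=J_tv$ for $t\le s$ and $h_t=0$ for $t\ge s$. Integration by parts gives $Q(h)=-(c_0+1)|v|^2$, so $v=0$ by \eqref{eq:c0}. Hence $J_t\in\GL$ for all $t\in[0,1]$.

The Wronskian $J^\T\dot J-\dot J^\T J$ is constant and vanishes at $t=0$. So $S:=-\dot JJ^{-1}$ is symmetric, and differentiation gives $\dot S=\Lambda+S^2$. The curve
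\[
G_t:=\Big(\int_0^1J_s^{-1}J_s^{-\T}\dd s\Big)^{-1/2}J_t^{-1}
\]
satisfies $G^{-1}\dot G=S$ and $\int_0^1GG^\T\dd t=\Id$. It is the required gauge.
\end{proof}

\subsection{Representation and uniqueness: Proof of Theorems~\ref{thm:main} and~\ref{thm:brenier}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:limit} provides an optimal path. Let $\Lambda$ and $G$ be associated with it by Proposition~\ref{prop:mult}. Choose a $G$-optimal coupling $(Y_0,Y_1)$ of $\mu_0,\mu_1$ and put $Y=\theta^G(Y_0,Y_1)$. This path need not be normalized, but \eqref{eq:id2} and \eqref{eq:global} apply to it and give
\[
\Phi(G)=\E Q_\Lambda(Y)+\int_0^1\tr\Lambda_t\dd t\ge2\Wc(\mu_0,\mu_1)^2 .
\]
Together with Corollary~\ref{cor:lower}, this proves (1) and (2). It also shows that every gauge with $\Lambda^G=\Lambda$ is a maximizer.

Now let $G$ be any maximizer and $X$ any optimal path. By (2) and Lemma~\ref{lem:gauge}, $\ddot X=-\Lambda^GX$. Differentiating $\E[X_t^{\otimes2}]=\Id$ twice yields $\E[\dot X_t^{\otimes2}]=\Lambda_t^G$. So this matrix depends neither on $X$ nor on $G$, and (3) follows from Proposition~\ref{prop:mult}.
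\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
Within $\Pn$, weak convergence implies $W_2$-convergence, since all second moments agree. Hence the paths $X^n$ associated with $(\mu^n,V^n)$ in Lemma~\ref{lem:lagr} satisfy $\cA(X^n)\to\Wc(\mu_0,\mu_1)^2$. Take $X$ and $Z$ from Lemma~\ref{lem:limit}. The paths $X+Z$ and $X-Z$ have the same law, so both are optimal. By Theorem~\ref{thm:main}(2), both equal $\theta^G(X_0,X_1)$. Thus $Z=0$ and $X$ is optimal. It follows that $W_2(\mu_t^n,\law X_t)\to0$ for each $t$ along the subsequence. The convergence is uniform because $W_2(\mu_s^n,\mu_t^n)^2\le2\cA(X^n)|t-s|$.
\end{proof}

Fix a maximizer $G$. By the Knott--Smith--Brenier theorem \cite[Theorems 2.9 and 2.12]{Villani}, there is a proper lower semicontinuous convex function $\varphi\in L^1((G_0)_\#\mu_0)$, with conjugate $\varphi^*\in L^1((G_1)_\#\mu_1)$, such that a coupling $(X_0,X_1)$ of $\mu_0,\mu_1$ is $G$-optimal if and only if
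\begin{equation}\label{eq:subdiff}
G_1X_1\in\partial\varphi(G_0X_0)\qquad\text{almost surely.}
\end{equation}
For $0<t\le1$ put $\varphi_t(w):=\varphi(w)+\frac12\ip{w}{(\tau_t^{-1}-\Id)w}$. This function is strongly convex, locally uniformly in $t\in(0,1)$. For such $t$ and $z\in\R^d$, the inclusion
\[
z\in\tau_t\,\partial\varphi_t(w)=(\Id-\tau_t)w+\tau_t\,\partial\varphi(w)
\]
therefore has the unique solution $w_t(z):=\nabla\varphi_t^*(\tau_t^{-1}z)$. It is continuous in $(t,z)$, and Lipschitz in $z$ locally uniformly in $t$. By \eqref{eq:theta} and \eqref{eq:subdiff}, every optimal path satisfies
\begin{equation}\label{eq:back}
w_t(G_tX_t)=G_0X_0\qquad\text{for }0<t<1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:brenier}]
The measure $(G_0)_\#\mu_0$ is absolutely continuous, so $\varphi$ is differentiable almost everywhere with respect to it. By Theorem~\ref{thm:main}(2) and \eqref{eq:subdiff}, every optimal path is $X_t=T_t(X_0)$. All optimal paths thus have the same law, and the geodesic is unique by Lemma~\ref{lem:lagr}. If $0<t<1$ and $N$ is a Lebesgue null set, then so is its Lipschitz image $w_t(G_tN)$. By \eqref{eq:back}, $\mu_t(N)=0$.
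\end{proof}

\subsection{Simple examples}

\begin{example}[Constant frequencies]\label{ex:diag}
For $\omega_1,\dots,\omega_d\in(0,\pi)$, a direct computation shows that
\[
G_t=\diag\Big(\sqrt{\frac{\omega_k}{\sin\omega_k}}\;\frac{\cos(\omega_k/2)}{\cos(\omega_k(t-1/2))}\Big)
\]
is a gauge with $\Lambda^G=\diag(\omega_k^2)$. Here $G_0=G_1$ is the dilation used in \cite[Theorem 3.2]{BEHMS}. The curves $\theta^G$ are the trajectories found there, and $\Phi(G)$ is the value given there for $\E\int_0^1|\dot X_t|^2\dd t$.
\end{example}

\begin{example}[Near resonance]\label{ex:resonance}
Let $n\ge6$ be even and $d=n+1$, and let $e^k$ be the standard basis vectors of $\R^n$. Let $\mu_0$ be uniform on the $2n$ points $(\pm\sqrt n\,e^k,(-1)^k)$, and let $\mu_1$ be its reflection in the last coordinate. Both lie in $\Pn$. Their supports are at distance $2$, so the reflection is $W_2$-optimal and $W_2(\mu_0,\mu_1)^2=4$.

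By \eqref{eq:comp}, an optimal path has $\E|X_1-X_0|^2\le\tr\Lambda_0\le\pi^2$. So the first $n$ coordinates of $X_0$ and $X_1$ differ with probability at most $\pi^2/(2n)$. When they agree, the last coordinates are opposite. Hence $\E[X_0^dX_1^d]\le-1+\pi^2/n$. Since $t\mapsto X_t^d$ is a curve on the unit sphere of $L^2$,
\[
\arccos^2\Big(-1+\frac{\pi^2}n\Big)\le\E\int_0^1|\dot X_t^d|^2\dd t\le\lambda_{\max}(\Lambda_0)\le2\Wc(\mu_0,\mu_1)^2\le\pi^2 .
\]
As $n\to\infty$, the largest frequency $\lambda_{\max}(\Lambda_0)^{1/2}$ tends to $\pi$ and $\Wc^2/W_2^2\to\pi^2/8$.

The midpoint of the $W_2$-geodesic in this example has singular covariance. So the bound $\Cv(\mu_t)\succcurlyeq(1-t)^2\Cv(\mu_0)+t^2\Cv(\mu_1)$ along $W_2$-geodesics, stated in \cite[Proposition 2.1]{BEHMS}, does not hold in general. We use neither this bound nor its consequences.
\end{example}

\section{Duality and displacement convexity}

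In this section, $G$, $\varphi$, $\varphi_t$ and $w_t$ are as in Section~\ref{sec:proofs}.

\subsection{The Hamilton--Jacobi equation: Proof of Theorem~\ref{thm:dual}}

\begin{proof}
\textbf{Step 1: weak duality.}
Let $(\psi,\Lambda)$ satisfy \eqref{eq:HJ} and let $\gamma\in\Gamma$. Put $\gamma^\eps_t=\gamma_{(t-\eps)/(1-2\eps)}$ on $[\eps,1-\eps]$. The chain rule and Young's inequality give
\[
\psi_{1-\eps}(\gamma_1)-\psi_\eps(\gamma_0)\le\frac12\int_\eps^{1-\eps}\big(|\dot\gamma_t^\eps|^2-\ip{\gamma_t^\eps}{\Lambda_t\gamma_t^\eps}\big)\dd t .
\]
By monotonicity, $\psi_0>-\infty$ and $\psi_1<\infty$. So we may let $\eps\to0$ and obtain
\begin{equation}\label{eq:pathwise}
\psi_1(\gamma_1)-\psi_0(\gamma_0)\le\tfrac12Q_\Lambda(\gamma).
\end{equation}
Taking the expectation along an optimal path proves ``$\ge$'' in \eqref{eq:dual}.

\smallskip\noindent\textbf{Step 2: a classical solution.}
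Let $\Lambda=\Lambda^G$, $f_0=\varphi-\frac12|\cdot|^2$ and $f_1=\frac12|\cdot|^2-\varphi^*$. Then $f_1(z)=\inf_w\{f_0(w)+\frac12|z-w|^2\}$. For $0<t<1$ set
\[
f_t(z):=\min_w\big\{f_0(w)+\tfrac12|z-w|_{\tau_t}^2\big\},\qquad\psi_t(x):=f_t(G_tx)-\tfrac12\ip{x}{S_tx}.
\]
The unique minimizer is $w_t(z)$, which is continuous in $(t,z)$. By the envelope theorem, $f$ is $C^1$ on $(0,1)\times\R^d$, with
\[
\nabla f_t(z)=\tau_t^{-1}(z-w_t(z)),\qquad\partial_tf_t=-\tfrac12|G_t^\T\nabla f_t|^2 .
\]
Writing $p=G_t^\T\nabla f_t(G_tx)$ and using $\dot G=GS$, we find
\[
\nabla\psi=p-Sx,\qquad\partial_t\psi=-\tfrac12|p|^2+\ip{p}{Sx}-\tfrac12\ip{x}{\dot Sx}.
\]
Since $\Lambda=\dot S-S^2$, equality holds in \eqref{eq:HJ}. The Lipschitz bound for $\nabla\psi_t$ follows from that for $w_t$.

Let $X$ be an optimal path and $\delta=G_1X_1-G_0X_0$. Then $G_tX_t=G_0X_0+\tau_t\delta$, so \eqref{eq:back} gives $\nabla f_t(G_tX_t)=\delta$. Hence
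\[
\dot X_t=G_t^\T\delta-S_tX_t=\nabla\psi_t(X_t).
\]
This identifies the velocity and proves the formula for $\Lambda_t$.

\smallskip\noindent\textbf{Step 3: boundary values.}
The definition of $f_t$ and the inequality $|a+b|^2\le|a|_{\tau_t}^2+|b|_{\Id-\tau_t}^2$ give
\[
f_t(G_tx)\le f_0(G_0x)+\tfrac12|(G_t-G_0)x|_{\tau_t}^2,\qquad f_1(G_1x)\le f_t(G_tx)+\tfrac12|(G_1-G_t)x|_{\Id-\tau_t}^2 .
\]
For fixed $x$, the error terms are $O(t)$ and $O(1-t)$, respectively. Therefore
\begin{equation}\label{eq:bdry}
\psi_0(x)\le f_0(G_0x)-\tfrac12\ip{x}{S_0x},\qquad\psi_1(y)\ge f_1(G_1y)-\tfrac12\ip{y}{S_1y}.
\end{equation}
By \eqref{eq:subdiff}, $f_1(G_1X_1)-f_0(G_0X_0)=\frac12|\delta|^2$. So by \eqref{eq:id}, the second right-hand side in \eqref{eq:bdry} at $y=X_1$ minus the first at $x=X_0$ equals $\frac12Q_\Lambda(X)$. Comparison with \eqref{eq:pathwise} forces equality in both parts of \eqref{eq:bdry} almost surely. Thus $\psi_i\in L^1(\mu_i)$, and the value of $(\psi,\Lambda)$ in \eqref{eq:dual} is $\frac12\E Q_\Lambda(X)+\frac12\int_0^1\tr\Lambda\dd t=\cA(X)$.
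\end{proof}

\subsection{Jacobian estimate: Proof of Theorem~\ref{thm:convex}}

We use McCann's change of variables formula \cite{McCann}, see also \cite[Theorem 4.8]{Villani}. If the gradient of a convex function $\chi$ pushes a probability density $\rho$ forward to a density $\rho'$, then $\rho=(\rho'\circ\nabla\chi)\det D^2\chi$ holds $\rho$-almost everywhere, where $D^2\chi$ is the Alexandrov Hessian.

\begin{proof}
The bound $\kappa\le\pi/2$ follows from \eqref{eq:comp}, and all $\mu_t$ have densities by Theorem~\ref{thm:brenier}. Let $H=D^2\varphi(G_0X_0)\succcurlyeq0$, which exists almost surely, and put
\[
J_t:=G_t^{-1}\big[(\Id-\tau_t)+\tau_tH\big]G_0 .
\]
For $t>0$ we have $T_t(x)=G_t^{-1}\tau_t\nabla\varphi_t(G_0x)$. McCann's formula for $\varphi_t$, combined with two linear changes of variables, gives for each $t$
\[
\rho_t(X_t)\det J_t=\rho_0(X_0)\qquad\text{almost surely.}
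\]
In particular $\det J_1>0$. For all $0<t<1$ we have $\det J_t>0$ because $\tau_t^{-1}-\Id+H\succ0$. So $r_t:=(\det J_t/\rho_0(X_0))^{1/d}$ is smooth and positive on $[0,1]$, and for each $t$ it equals $\rho_t(X_t)^{-1/d}$ almost surely.

Since $J_tv=\theta_t^G(v,J_1v)$, we have $\ddot J+\Lambda J=0$. Moreover, $J_0=\Id$, and $\dot J_0=G_0^\T(H-\Id)G_0-S_0$ is symmetric. By constancy of the Wronskian, $R:=\dot JJ^{-1}$ is symmetric, and $\dot R=-\Lambda-R^2$. From $\dot r/r=\frac1d\tr R$ and \eqref{eq:ode} we get
\[
\frac{\ddot r}{r}=-\frac{\tr\Lambda}d-\frac{\tr(R^2)}d+\Big(\frac{\tr R}d\Big)^2\le-\kappa^2 .
\]
As $\kappa<\pi$, the Sturm comparison principle gives \eqref{eq:density}.

Next, $u''\ge0$, $u'\le0$ and $-ru'(r)=d\,r^dP(r^{-d})$. Hence
\[
\frac{\mathrm d^2}{\mathrm dt^2}u(r_t)\ge u'(r_t)\,\ddot r_t\ge d\kappa^2\,r_t^d\,P(r_t^{-d}).
\]
Integration against the Green function $s\wedge t-st$ yields
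\[
u(r_t)\le(1-t)u(r_0)+t\,u(r_1)-d\kappa^2\int_0^1(s\wedge t-st)\,r_s^d\,P(r_s^{-d})\dd s .
\]
So the positive part of $u(r_t)$ is integrable. We have $\E u(r_t)=\cU(\mu_t)$, $\E[r_s^dP(r_s^{-d})]=\int P(\rho_s)\dd x$ and $d\kappa^2=2\Wc(\mu_0,\mu_1)^2$. Taking expectations and using Tonelli's theorem gives \eqref{eq:convex}.
\end{proof}

\begin{example}[Sharpness]\label{ex:sharp}
Let $\nu$ be an even probability density on $\R$ with variance $1$, supported on three disjoint compact intervals, the middle one having mass $1/2$. Let $b$ be an even Lipschitz function equal to $1$ on the middle interval and to $-1$ on the other two. Let $X_0$ have law $\nu^{\otimes d}$ and set
\[
X_t^k=\cos(\omega t)X_0^k+\sin(\omega t)\,b(X_0^k),\qquad k=1,\dots,d .
\]
This path is normalized. For small $\omega>0$, each $X_t^k$ is an increasing function of $X_0^k$. So $X$ is optimal by Corollary~\ref{cor:lower}, applied to the gauge of Example~\ref{ex:diag} with all $\omega_k=\omega$. Here $\kappa=\omega$ and $J_t=\cos(\omega t)\Id$, so \eqref{eq:density} is an equality. For $U(s)=s\log s$ we have $\int P(\rho_t)\dd x=1$ and $\cU(\mu_t)=\cU(\mu_0)-d\log\cos(\omega t)$. The second derivative of this function is $2\Wc(\mu_0,\mu_1)^2/\cos^2(\omega t)$. Letting $\omega\to0$ shows that the factor $2$ in \eqref{eq:convex} is optimal in every dimension.
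\end{example}

\section{Geodesics of the modulated distance}

\subsection{Existence and structure: Proof of Theorem~\ref{thm:mod}}

\begin{proof}
\textbf{Step 1: splitting.}
We first put \cite[Proposition 2.4]{BEHMS} in Lagrangian form. Non-degenerate paths joining $\mu_0$ to $\mu_1$ exist: take $m_t+C_t^{1/2}X_t$, where $(m,C)$ interpolates the moments linearly and $X$ is a normalized path given by Proposition~\ref{prop:comp}.

Let $Y$ be any non-degenerate path joining $\mu_0$ to $\mu_1$. Its mean $m$ and covariance $C$ belong to $H^1$. Let $A$ solve
\begin{equation}\label{eq:A}
\dot A=\tfrac12\dot CC^{-1}A,\qquad A_0=C_0^{1/2}.
\end{equation}
Both $AA^\T$ and $C$ solve the linear equation $\dot N=\frac12(\dot CC^{-1}N+NC^{-1}\dot C)$ with the same initial value, so they agree. Thus $\Sigma:=A^{-1}\dot A=\frac12A^{-1}\dot CA^{-\T}$ is symmetric, and $(m,A)$ is admissible. The path $X=A^{-1}(Y-m)$ is normalized and joins $\mu_0^A$ to $\mu_1^A$.

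Conversely, an admissible $(m,A)$ and a normalized $X$ joining $\mu_0^A$ to $\mu_1^A$ give a non-degenerate path $Y=m+AX$ joining $\mu_0$ to $\mu_1$. Here \eqref{eq:A} holds as well, because $\dot C=2A\Sigma A^\T$.

In both situations $A^{-1}\dot Y=A^{-1}\dot m+\Sigma X+\dot X$. By \eqref{eq:skew}, the three terms are orthogonal in $L^2$. Hence
\begin{equation}\label{eq:pyth}
\Acov(Y)=I(m,A)+\cA(X).
\end{equation}
This proves \eqref{eq:split} with an infimum, and the description of the optimal paths.

\smallskip\noindent\textbf{Step 2: attainment.}
Along a minimizing sequence $(m^n,A^n)$, the functions $(A^n)^{-1}\dot m^n$ and $\Sigma^n$ are bounded in $L^2$. Gronwall's lemma, applied to $\dot A=A\Sigma$ and $\ddt A^{-1}=-\Sigma A^{-1}$, bounds $A^n$ and $(A^n)^{-1}$ uniformly. So a subsequence converges uniformly and weakly in $H^1$ to a curve $(m,A)$ in $\R^d\times\GL$. Then $(A^n)^{-1}\dot m^n\rightharpoonup A^{-1}\dot m$ and $\Sigma^n\rightharpoonup A^{-1}\dot A$ in $L^2$. The limit is therefore admissible, and $I(m,A)\le\liminf I(m^n,A^n)$. Also $\mu_1^{A^n}\to\mu_1^A$ in $W_2$, so the second term in \eqref{eq:split} converges by Proposition~\ref{prop:comp}. Thus the minimum is attained, and Theorem~\ref{thm:main} supplies $X$.

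\smallskip\noindent\textbf{Step 3: absolutely continuous $\mu_0$.}
The moments $(m,C)$ determine $A$ by \eqref{eq:A}, and then the law of $X$ by Theorem~\ref{thm:brenier}. With $L=G_0A_0^{-1}$, formula \eqref{eq:Tt} gives $Y_1=m_1+A_1G_1^{-1}\nabla\varphi(L(Y_0-m_0))$. This equals $B\nabla\chi(Y_0)$ for $B=A_1G_1^{-1}L^{-\T}$ and $\chi(y)=\varphi(L(y-m_0))+\ip{B^{-1}m_1}{y}$.
\end{proof}

\subsection{Symmetry breaking: Proof of Theorem~\ref{thm:nonunique}}

The marginals will differ by a rotation and a stretch. Performing the two together costs strictly less than the sum of their separate costs, and a symmetric curve cannot profit from this.

\begin{proof}
\textbf{Step 1: the marginals.}
Choose an integer $k$ so large that $\beta=\pi/(4k)$ satisfies $\frac32\beta^2<\eps^2$. Put
\[
\Omega=\beta(e^2\otimes e^1-e^1\otimes e^2),\qquad D=\beta\,e^1\otimes e^1 .
\]
Let $\xi$ be a random vector whose first two coordinates are uniform on the regular polygon $\{\sqrt2(\cos2j\beta,\sin2j\beta):j=1,\dots,4k\}$, and whose other coordinates are independent standard Gaussians. With an independent standard Gaussian vector $\zeta$ and $s\in[0,1)$, set
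\[
\xi^s=\sqrt{1-s^2}\,\xi+s\zeta,\qquad\nu_0^s=\law\xi^s,\qquad\nu_1^s=(e^\Omega)_\#\nu_0^s .
\]
Both measures lie in $\Pn$ and are invariant under all coordinate reflections. For $s>0$ they are finite mixtures of non-degenerate Gaussians. We take $\mu_0=\nu_0^s$ and $\mu_1=(e^D)_\#\nu_1^s$, with $s>0$ to be chosen.

Consider a normalized path joining $\nu_0^0$ to $\nu_1^0$. Its first two coordinates form a curve on the sphere of radius $\sqrt2$ in $L^2$. The endpoints of this curve have inner product at most $2\cos\beta$, since vertices of the two polygons make an angle of at least $\beta$. So its length is at least $\sqrt2\beta$. By continuity of $\Wc$,
\begin{equation}\label{eq:shape}
\lim_{s\to0}\Wc(\nu_0^s,\nu_1^s)^2=\Wc(\nu_0^0,\nu_1^0)^2\ge\beta^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2: a competitor.}
Let $L$ be a smooth curve in $\GL$ from $\Id$ to $e^De^\Omega$. The path $L_t\xi^s$ joins $\mu_0$ to $\mu_1$, and its action
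\[
\Acov(L\xi^s)=\frac12\int_0^1\|L_t^{-1}\dot L_t\|_\HS^2\dd t
\]
does not depend on $s$. For $L_t=e^{tD}e^{t\Omega}$ we have $M:=L^{-1}\dot L=D_t+\Omega$, where $D_t=e^{-t\Omega}De^{t\Omega}$ is symmetric. The action is then $\frac32\beta^2$.

This curve is not critical. Indeed, $\dot M=[D_t,\Omega]$ and $[M^\T,M]=2[D_t,\Omega]$. For a smooth matrix curve $\eta$ with $\eta_0=\eta_1=0$, the derivative of the action of $L(\Id+\lambda\eta)$ at $\lambda=0$ is therefore
\[
\int_0^1\ip{M}{\dot\eta+[M,\eta]}_\HS\dd t=\int_0^1\ip{[M^\T,M]-\dot M}{\eta}_\HS\dd t=\int_0^1\ip{[D_t,\Omega]}{\eta}_\HS\dd t .
\]
Since $[D,\Omega]\ne0$, this is negative for $\eta_t=-t(1-t)[D_t,\Omega]$. Hence there is $c>0$, independent of $s$, such that
\begin{equation}\label{eq:gain}
\cW(\mu_0,\mu_1)^2\le\tfrac32\beta^2-c<\eps^2 .
\end{equation}
By \eqref{eq:shape}, we can fix $s>0$ with $\Wc(\nu_0^s,\nu_1^s)^2>\beta^2-c$.

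\smallskip\noindent\textbf{Step 3: conclusion.}
A geodesic $(\mu_t)$ exists by Theorem~\ref{thm:mod}. Coordinate reflections preserve the action and both marginals, so they map geodesics to geodesics. If the curve $(\mu_t)$ were unique, each $\mu_t$ would be invariant under them, and $C_t$ would be diagonal. Then \eqref{eq:A} gives $A_t=C_t^{1/2}$. Hence $A_0=\Id$, $A_1=e^D$ and $\mu_i^A=\nu_i^s$. The first diagonal entry $a_t$ of $A_t$ runs from $1$ to $e^\beta$, so
\[
I(m,A)\ge\frac12\int_0^1\big(\ddt\log a_t\big)^2\dd t\ge\frac12\beta^2 .
\]
By \eqref{eq:pyth}, $\cW(\mu_0,\mu_1)^2>\frac32\beta^2-c$. This contradicts \eqref{eq:gain}.
\end{proof}

For $s=0$, the paths $e^{t\Omega}\xi$ and $e^{-t\Omega}\xi$ both join $\nu_0^0$ to $\nu_1^0$ with action $\beta^2$. By \eqref{eq:shape}, they give two different $\Wc$-geodesics. So for $d\ge2$ some regularity of a marginal is needed in Theorem~\ref{thm:brenier}, just as it is for $W_2$.

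\end{document}
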